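\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[Almost complex tori in the six-sphere]{Embedded almost complex tori in the six-sphere and associative cones with many moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

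\begin{abstract}
We construct families of arbitrarily large dimension of embedded almost complex tori in $S^6$ which are linearly full and not superminimal. The cones over these tori are associative, have an isolated singularity, and are neither special Lagrangian nor of null torsion. The same construction gives arbitrarily large families of linearly full superconformal minimal tori in $S^4$. The main step is to show that the frequency map of finite gap solutions of the corresponding affine Toda equation is a local diffeomorphism near the flat solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: From associative cones to almost complex tori}
The cross product of $\R^7$ defines a $G_2$-invariant almost complex structure on $S^6$ by $J_p(v)=p\times v$. An immersion $f$ of a Riemann surface into $S^6$ is \textbf{almost complex} if $f\times f_z=if_z$. Such an immersion is minimal, and the cone over it is associative in the sense of Harvey--Lawson \cite{HL}. The compact embedded ones are therefore the models for isolated conical singularities of associative submanifolds.

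A minimal surface $f$ in $S^{2d}$ is \textbf{superminimal} if $\langle\partial_z^kf,\partial_z^kf\rangle=0$ for all $k\ge1$. It is \textbf{superconformal} if this holds for $1\le k<d$ but not for $k=d$. It is \textbf{linearly full} if it lies in no linear hyperplane. Bolton--Vrancken--Woodward \cite{BVW} divided the almost complex curves which are not totally geodesic into three types.

\begin{center}
\begin{tabular}{c|c|c}
\textbf{type} & \textbf{description} & \textbf{governed by}\\ \hline
I & full in $S^6$, superminimal (null torsion) & holomorphic data\\
II & full in $S^6$, superconformal & the $G_2$ Toda equation\\
III & full in some $S^5$ (special Lagrangian cone) & the Tzitz\'eica equation
\end{tabular}
\end{center}

Compact curves of type I are abundant: Bryant \cite{Br} realized every compact Riemann surface as a branched one. For type III, Carberry--McIntosh \cite{CM} proved that immersed tori occur in families of every dimension. This paper answers the same question for type II.

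\subsection{Motivation: The closing problem}
By Bolton--Pedit--Woodward \cite{BPW}, a torus of type II comes from a finite type solution of the affine Toda equation of $G_2$. Carberry--Wang \cite{CW} attached to it a spectral curve and a linear flow in an intersection of Prym varieties. Curves with a one-parameter symmetry group were studied by Kong--Terng--Wang \cite{KTW} and by Lotay \cite{Lo}. For superconformal minimal tori in $S^4$, the finite type theory is due to Ferus--Pedit--Pinkall--Sterling \cite{FPPS}.

A finite type solution gives only a quasi-periodic map from $\C$ to the sphere. This map closes up to a torus when a certain real $2$-plane, which depends transcendentally on the spectral curve, is rational. Solving this \textit{closing problem} for spectral curves of large genus is what produces large families. It was solved by Ercolani--Kn\"orrer--Trubowitz \cite{EKT} and Jaggy \cite{Ja} for constant mean curvature tori in $\R^3$, by Carberry \cite{Ca} for minimal tori in $S^3$, and in \cite{CM} for type III. Each of these cases is governed by a scalar equation, whereas type II involves two coupled fields. To our knowledge, no torus of type II without a continuous symmetry has been constructed before.

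\subsection{Goals of this paper}
Our \textit{\textbf{first goal}} is to solve the closing problem for type II with arbitrarily many gaps. Our \textit{\textbf{second goal}} is to make the tori embedded, so that the cones are smooth away from the vertex.

\begin{thm}[Almost complex tori]\label{ThmSix}
For every $n\ge1$ there exist a lattice $\Gamma\subset\C$ and a real analytic family of maps $\C/\Gamma\to S^6$, parametrized by a ball in $\R^n$, such that:
\begin{enumerate}
\item each member is an almost complex embedding;
\item each member is superconformal and linearly full;
\item the induced metrics are pairwise non-isometric, and each has a finite isometry group.
\end{enumerate}
\end{thm}

Taking cones we obtain:

\begin{cor}
There are families of arbitrarily large dimension of pairwise non-congruent associative cones in $\R^7$ whose links are embedded tori of type II.
\end{cor}

Apart from embeddedness, the proof applies equally to the group $\SO(5)$.

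\begin{thm}[Minimal tori in $S^4$]\label{ThmFour}
For every $n\ge1$ there exist a lattice $\Gamma\subset\C$ and a real analytic family of conformal minimal immersions $\C/\Gamma\to S^4$, parametrized by a ball in $\R^n$, which satisfies (2) and (3) of Theorem~\ref{ThmSix}.
\end{thm}

\subsection{The method and its relation to earlier work}
We start from a flat torus and open $m$ small gaps in its spectrum. Each gap has a position and a size, which gives $2m$ real parameters. The closing conditions ask for $2m$ frequencies to be rational. There is no parameter to spare, so we must show that a $2m\times2m$ Jacobian does not vanish (Theorem~\ref{ThmFrequency}).

Testing such a Jacobian at a degenerate spectral curve is the strategy of \cite{EKT,Ja,Ca,CM}. Our frames are Baker--Akhiezer functions \cite{Kr}, built from a Riemann--Hilbert problem with monodromy in the normalizer of a torus; compare Korotkin \cite{Kor}. The Lie theoretic setting comes from Kostant \cite{Kos}, and the passage from frames to surfaces from \cite{BPW}. We include proofs of what we use.

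Two ingredients are added to these. First, each gap carries a root. When two gaps whose roots are neither proportional nor orthogonal approach each other, the Jacobian acquires a pole, and this proves its non-vanishing for all even $m$ at once. Second, a counting argument selects rational frequencies for which distinct sheets of the torus differ in many phases. These sheets can then be moved apart inside the isospectral family.

\subsection*{Structure of the paper}
The flat torus is described in \S\ref{SecFlat}. We define the frequency map and prove that it is a local diffeomorphism in \S\ref{SecFrequency}. The surfaces are constructed in \S\ref{SecFrames}, and the closing problem is solved in \S\ref{SecClosing}. Embeddedness is the subject of \S\ref{SecEmbedded}. Both theorems are proved in \S\ref{SecProof}.

\subsection*{Convention}
Inner products are extended complex bilinearly, and a bar denotes conjugation with respect to the compact real form. Roots are real linear forms: a root vector $Y$ for $\alpha$ satisfies $[X,Y]=i\alpha(X)Y$. Coroots satisfy $\alpha(\alpha^\vee)=2$. We write $\T=\R/2\pi\Z$, and $\|\cdot\|$ for the distance to $2\pi\Z$.

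\section{The flat torus}\label{SecFlat}
Throughout, $(G,h)$ is $(G_2,6)$ or $(\SO(5),4)$. We view $G$ as a subgroup of $\SO(V)$ with $V=\R^{h+1}$, and put $d=h/2$ and $\tau=2\pi/h$.

\subsection{Two Cartan subalgebras}
Let $K$ be a maximal torus of $G$ with Lie algebra $\fk$. Let $\beta_1$ (short) and $\beta_2$ (long) be simple roots, and let $-\beta_0$ be the highest root, which has height $h-1$. Let $\sigma$ be conjugation by the element of $K$ which acts on root spaces of height $k$ by $e^{ik\tau}$. Then $\sigma$ has order $h$, and its fixed subalgebra is $\fk$.

There are positive integers $n_l$ with $\sum_{l=0}^2n_l\beta_l=0$. Choose root vectors $E_l$ for $-\beta_l$ with $\langle E_l,\bar E_l\rangle=n_l$, and put $E=E_0+E_1+E_2$. Then $\sigma E=e^{-i\tau}E$. No difference of two distinct $\beta_l$ is a root, so $[E,\bar E]\in\fk_\C$. For $X\in\fk$ we have $\langle X,[E,\bar E]\rangle=-i\sum n_l\beta_l(X)=0$. Hence $[E,\bar E]=0$, and
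\[
\fa=\{x=zE+\bar z\bar E: z\in\C\}
\]
is a second Cartan subalgebra of $\fg$. We use $z$ as a complex coordinate on $\fa$, and write $\Lambda=\ker(\exp\colon\fa\to G)$.

For $w\in\C$ define $R(w)\in\mathrm{GL}(\fa_\C)$ by $R(w)E=e^{-iw}E$ and $R(w)\bar E=e^{iw}\bar E$. For real $w$ this is a rotation of $\fa$. We have
\[
\sigma|_{\fa}=R(\tau),\qquad R'(w)=R(w+\pi/2),\qquad R''=-R.
\]
In particular the powers of $\sigma$ permute the $h$ long roots of $(\fg,\fa)$ simply transitively, and likewise the $h$ short roots.

\subsection{The representation $V$}
The weights of $K$ on $V_\C$ are $0$, $\pm\beta_1$, $\pm(\beta_1+\beta_2)$ and, for $G_2$, also $\pm(2\beta_1+\beta_2)$. Thus $V_\C=\bigoplus_{k=-d}^dV_k$, where $V_k$ is the weight line of height $k$. We have $\bar V_k=V_{-k}$, and $\langle V_k,V_l\rangle=0$ unless $k+l=0$.

\begin{lemma}\label{LemWeights}
\begin{enumerate}
\item For $-d<k\le d$, one of $E_1,E_2$ maps $V_k$ onto $V_{k-1}$ and the other kills $V_k$. For $k=0$ the former is $E_1$.
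\item $E_0$ maps $V_{-d}$ onto $V_{d-1}$ and $V_{1-d}$ onto $V_d$, and kills the other $V_k$.
\end{enumerate}
\begin{proof}
All weights have multiplicity one, so each root string of weights spans an irreducible $\mathfrak{sl}_2$-module. A root vector for $\beta$ is therefore non-zero on the line of weight $\mu$ exactly when $\mu+\beta$ is a weight. Both statements now follow from the list of weights.
\end{proof}
\end{lemma}

Fix a real unit vector $v_0\in V_0$. If $G=G_2$, the operator $v_0\times(\cdot)$ commutes with $K$ and has square $-1$ on $v_0^\perp$. We choose the sign of $v_0$ so that it acts on $V_{-1}$ by $i$.

\begin{lemma}\label{LemFree}
If $G=G_2$, then $x\mapsto\exp(x)v_0$ embeds $\fa/\Lambda$ in $S^6$.
\begin{proof}
The non-zero weights of $\fa$ on $V_\C$ are its six short roots. Since $Ev_0\ne0$, the vector $v_0$ has a non-zero component in one of these weight lines. The element of $K$ defining $\sigma$ fixes $v_0$ and permutes the six lines transitively, so all six components are non-zero. The short roots generate the character lattice of $\exp\fa$. Hence $v_0$ has trivial stabilizer in $\exp\fa$.
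\end{proof}
\end{lemma}

\section{The frequency map}\label{SecFrequency}

\subsection{Gaps}
Fix an even integer $m$ and a base of the root system of $(\fg,\fa)$. For $1\le j\le m$, let $\alpha_j$ be the long simple root if $j$ is odd and the short one if $j$ is even. These two roots are neither proportional nor orthogonal.

We identify $\C/2\pi\Z$ with $\C^*\subset\PP^1$ by $\lambda=e^{iw}$. We say that $a\in\R^m$ is \textbf{admissible} if $0,a_1,\dots,a_m$ are distinct modulo $\tau$. Fix an admissible $a^0$. Choose $\rho>0$ such that the discs
\[
D_{j,k}=\{|w-a_j^0-k\tau|<2\rho\},\qquad 1\le j\le m,\quad k\in\Z/h\Z,
\]
have disjoint closures which miss $w=0$. Let $U$ be the complement in $\PP^1$ of the concentric closed discs of radius $\rho$. Write $D_j=D_{j,0}$.

The parameters are the \textbf{positions} $a$, close to $a^0$, and the \textbf{sizes} $t\in\R^m$, close to $0$. On $|w-a_j^0|>\rho$ we put
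\[
s_j(w)=(w-a_j)\left(1+\frac{t_j}{(w-a_j)^2}\right)^{1/2}.
\]

\subsection{An abelian integral}
The function $p_x$ below is an abelian integral of the second kind on a branched cover of $\PP^1$. We construct it directly and never use the cover. Put
\[
u_j=\alpha_j\circ R(a_j),\qquad u_j'=\alpha_j\circ R'(a_j),\qquad C_j(\zeta)=\frac12\sum_{k\in\Z/h\Z}\cot\Big(\frac{\zeta-k\tau}{2}\Big)\,\sigma^k\alpha_j^\vee .
\]
Put also $\kappa_{jl}=\alpha_j(C_l(a_j-a_l))$ for $j\ne l$, and let $\kappa_{jj}$ be the constant term of the Laurent series of $\alpha_j(C_j)$ at $0$.

\begin{prop}\label{PropIntegral}
For $(a,t)$ close to $(a^0,0)$ there exist linear forms $\theta_j\in\fa^*$ and meromorphic maps $p_x\colon U\to\fa_\C$, linear in $x\in\fa$, with the following properties. They depend real analytically on $(a,t)$.
\begin{enumerate}
\item $p_x-R(\cdot)x$ is holomorphic on $U$.
\item $p_x(w+\tau)=\sigma p_x(w)$ and $\overline{p_x(\bar w)}=p_x(w)$.
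\item On $U\cap D_j$ we have $p_x=p_j^\perp+\frac12(\theta_j(x)+s_jg_j)\alpha_j^\vee$, where $p_j^\perp\colon D_j\to(\ker\alpha_j)_\C$ and $g_j\colon D_j\to\C$ are holomorphic and linear in $x$.
\item Up to terms $O(|t|^2)$,
\[
p_x(w)=R(w)x+\frac14\sum_lt_lu_l'(x)C_l(w-a_l),\qquad
\theta_j=u_j+\frac{t_j}{4}u_j+\frac14\sum_lt_l\kappa_{jl}u_l'.
\]
\end{enumerate}
\begin{proof}
Let $\cH_j^+$ be the Banach space of bounded holomorphic functions on $D_j$. Let $\cH_j^-$ be that of bounded holomorphic functions on $\{w\in\C:|w-a_j^0|>\rho\}$ which vanish at infinity. Laurent expansion splits the bounded holomorphic functions on the annulus $U\cap D_j$ as $\cH_j^+\oplus\cH_j^-$. Denote the projections by $[\cdot]_\pm$. For $b\in\cH_j^+$ put
\[
\vartheta_j(b)=\frac1{2\pi i}\oint\frac{b}{s_j}\,dw,\qquad M_jb=\vartheta_j(b)-s_j\,[b/s_j]_-\in\cH_j^-,
\]
where the integral is taken once around the annulus. Then
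\begin{equation}\label{EqLocal}
b+M_jb=\vartheta_j(b)+s_j\,[b/s_j]_+ .
\end{equation}
The operators $\vartheta_j$ and $M_j$ are analytic in $(a_j,t_j)$. With $\zeta=w-a_j$ we have $s_j=\zeta+t_j/(2\zeta)+O(t_j^2)$ and $1/s_j=1/\zeta-t_j/(2\zeta^3)+O(t_j^2)$. This gives
\begin{equation}\label{EqFirstOrder}
\vartheta_j(b)=b(a_j)-\frac{t_j}{4}b''(a_j)+O(t_j^2),\qquad M_jb=\frac{t_j\,b'(a_j)}{2\zeta}+O(t_j^2).
\end{equation}

For $\gamma\in\cH_j^-$ let $\Per\,\gamma(w)=\lim_{N\to\infty}\sum_{|l|\le N}\gamma(w+2\pi l)$. For example $\Per(1/\zeta)=\frac12\cot(\zeta/2)$. In general $\Per\,\gamma$ is bounded and holomorphic on $\PP^1$ minus the closed disc of radius $\rho$ about $a_j^0$, and $\Per\,\gamma-\gamma\in\cH_j^+$. For $\gamma=(\gamma_j)\in\bigoplus\cH_j^-$ consider
\[
p_x(w)=R(w)x+\sum_{j,k}\Per\,\gamma_j(w-k\tau)\,\sigma^k\alpha_j^\vee .
\]
This satisfies (1) and the first half of (2). Moreover $p_x-\gamma_j\alpha_j^\vee$ extends holomorphically to $D_j$. So $b_j:=\alpha_j(p_x)-2\gamma_j$ lies in $\cH_j^+$, and it is $\alpha_j(R(\cdot)x)$ plus a bounded linear function of $\gamma$.

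We impose the equations $2\gamma_j=M_jb_j$ for all $j$. Since $M_j=O(t_j)$, they have a unique solution, given by a Neumann series. It is linear in $x$ and analytic in $(a,t)$. Uniqueness gives $\overline{\gamma_j(\bar w)}=\gamma_j(w)$. Hence (2) holds and $\theta_j(x):=\vartheta_j(b_j)$ is real. As $\alpha_j(p_x)=b_j+M_jb_j$, property (3) follows from \eqref{EqLocal}.

Finally \eqref{EqFirstOrder} gives $\gamma_j=t_ju_j'(x)/(4\zeta)+O(|t|^2)$, whence the expansion of $p_x$. It follows that
\[
b_j(a_j)=u_j(x)+\frac14\sum_lt_l\kappa_{jl}u_l'(x)+O(|t|^2),\qquad b_j''(a_j)=-u_j(x)+O(|t|).
\]
Inserting these in \eqref{EqFirstOrder} gives the expansion of $\theta_j$.
\end{proof}
\end{prop}

\subsection{Non-degeneracy}
The map $y\colon x\mapsto p_x|_{w=0}$ is a linear automorphism of $\fa$ close to the identity.

\begin{defn}
The \textbf{frequency map} sends $(a,t)$ to $\Theta=(\Theta_j)\in(\fa^*)^m$, where $\Theta_j=\theta_j\circ y^{-1}$.
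\end{defn}

\begin{thm}[Non-degeneracy]\label{ThmFrequency}
For $a^0$ in a non-empty open set of admissible points, the frequency map is a local diffeomorphism at $(a^0,0)$.
\begin{proof}
By Proposition~\ref{PropIntegral}(4),
\[
\Theta_j=u_j+\frac{t_j}4u_j+\frac14\sum_lt_l\big(\kappa_{jl}-u_j(C_l(-a_l))\big)u_l'+O(|t|^2).
\]
At $t=0$ we thus have $\partial\Theta_j/\partial a_l=\delta_{jl}u_j'$. Identify $\bigwedge^2\fa^*$ with $\R$. The differential at $(a,0)$ is then invertible if and only if the $m\times m$ matrix
\[
W_{jl}=4\,u_j'\wedge\frac{\partial\Theta_j}{\partial t_l}=\delta_{jl}\,u_j'\wedge u_j+\big(\kappa_{jl}-u_j(C_l(-a_l))\big)\,u_j'\wedge u_l'
\]
is invertible.

Fix $a_1,a_3,\dots,a_{m-1}$ distinct and non-zero modulo $\tau$. Put $a_{2l}=a_{2l-1}+\eta$ and let $\eta\to0$. The poles of $C_l$ lie in $\tau\Z$, so $W_{jl}$ stays bounded unless $\{j,l\}$ is one of the pairs $\{1,2\},\{3,4\},\dots$. For such a pair,
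\[
\kappa_{jl}=\frac{\alpha_j(\alpha_l^\vee)}{a_j-a_l}+O(1),\qquad u_j'\wedge u_l'\longrightarrow\alpha_j\wedge\alpha_l .
\]
Here $\alpha_j(\alpha_l^\vee)\ne0$ because the two roots are not orthogonal, and $\alpha_j\wedge\alpha_l\ne0$ because they are not proportional. Hence $\eta W$ converges to a block diagonal matrix whose $2\times2$ blocks are antidiagonal and invertible. So $\det W\ne0$ for small $\eta\ne0$.
\end{proof}
\end{thm}

\section{Quasi-periodic surfaces}\label{SecFrames}
In this section $t_j=r_j^2$ with $0<r_j<2r$, and $r$ is small. We attach a surface to each \textbf{phase} $\varphi\in\T^m$. All error terms are uniform for $a$ close to $a^0$.

\subsection{A gluing problem}
Choose $Z_j\in\fg$ in the real root plane of $\pm\alpha_j$, of the same length as $\alpha_j^\vee$ and depending only on the parity of $j$. With $Y_j=\frac12[Z_j,\alpha_j^\vee]$, a computation in $\mathfrak{su}(2)$ gives
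\begin{equation}\label{EqRotation}
\Ad\big(\exp(\tfrac{\omega}{2}Z_j)\big)\alpha_j^\vee=\cos\omega\;\alpha_j^\vee+\sin\omega\;Y_j\qquad(\omega\in\C).
\end{equation}
Put $T_j(\psi)=\exp(\frac\psi2\alpha_j^\vee)$ and
\[
Z_j(\psi)=\Ad(T_j(-\psi))Z_j=e^{i\psi}Z_j^-+e^{-i\psi}Z_j^+ ,
\]
where $Z_j^\pm$ are non-zero root vectors for $\pm\alpha_j$. On the annuli $U\cap D_j$ and $U\cap D_{j,k}$ define
\[
P_j(w)=\exp\Big(\frac12\arctan\Big(\frac{r_j}{w-a_j}\Big)Z_j(\varphi_j)\Big),\qquad P_{j,k}(w)=\sigma^k\big(P_j(w-k\tau)\big).
\]

\begin{prop}\label{PropGluing}
There is a holomorphic map $\Psi(\cdot,\varphi)\colon U\to G_\C$, holomorphic also in $\varphi$ on the strip $\max_j|\mathrm{Im}\,\varphi_j|<2$, such that:
\begin{enumerate}
\item $\Psi P_{j,k}^{-1}$ extends to a holomorphic map $\Phi_{j,k}\colon D_{j,k}\to G_\C$;
\item $\Psi(w+\tau)=\sigma\Psi(w)$;
\item for real $\varphi$ we have $\overline{\Psi(\bar w)}=\Psi(w)$, and $\Psi|_{\lambda=0}=\exp(iH(\varphi))$ with $H(\varphi)\in\fk$;
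\item $\displaystyle\log\Psi=\frac14\sum_{j,k}r_j\cot\Big(\frac{w-a_j-k\tau}2\Big)\sigma^kZ_j(\varphi_j)+O(r^2)$.
\end{enumerate}
\begin{proof}
Consider bounded holomorphic $\fg_\C$-valued functions $X$ on $U$, with $X|_{\lambda=0}=0$, and $X_{j,k}$ on $D_{j,k}$. Send them to the collection of functions $\log(\exp(-X_{j,k})\exp X)$ on the annuli. This map of Banach spaces is holomorphic near $0$, and its derivative at $0$ is $(X-X_{j,k})_{j,k}$. The derivative is injective by Liouville's theorem. It is surjective by Laurent splitting and the operator $\Per$.

Since $\log P_{j,k}=O(r)$, the inverse function theorem gives a solution $\Psi^0=\exp X$ of (1), holomorphic in $\varphi$. As $\cot(w/2)$ equals $-i$ at $\lambda=0$ and $i$ at $\lambda=\infty$, we have
\[
X=\frac14\sum_{j,k}r_j\Big(\cot\Big(\frac{w-a_j-k\tau}2\Big)+i\Big)\sigma^kZ_j(\varphi_j)+O(r^2).
\]

If $\Psi'$ is another solution of (1), then $\Psi'(\Psi^0)^{-1}$ is holomorphic on $\PP^1$ and hence constant. Applied to $\Psi'(w)=\sigma^{-1}\Psi^0(w+\tau)$, this shows that $\Psi^0$ satisfies (2). In particular $H:=\frac i2X|_{\lambda=\infty}$ lies in $\fk_\C$.

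For real $\varphi$ the same argument gives $\overline{\Psi^0(\bar w)}=c\,\Psi^0(w)$ for a constant $c$. Evaluating at $\lambda=\infty$ gives $c=\exp(2iH)$, and evaluating at $\lambda=0$ gives $c=\exp(2i\bar H)$. Since $H$ is small, it is real. Now $\Psi=\exp(iH)\Psi^0$ has all four properties.
\end{proof}
\end{prop}

Evaluating (4) at $\lambda=0$, we find
\begin{equation}\label{EqToda}
H(\varphi)=\sum_jr_j\big(e^{i\varphi_j}H_j+e^{-i\varphi_j}\bar H_j\big)+O(r^2),\qquad H_j=-\frac14\sum_k\sigma^kZ_j^-\in\fk_\C .
\end{equation}
The $h$ terms of $H_j$ lie in distinct root spaces of $\fa$, all long if $j$ is odd and all short if $j$ is even. So $H_j$ depends only on the parity of $j$, and
\begin{equation}\label{EqBasis}
H_1,H_2\text{ form a basis of }\fk_\C .
\end{equation}

\subsection{The frame}
For $\varphi\in\T^m$, $x\in\fa$ and $w\in U\cap\C^*$ put
\[
F(x,w)=\exp(p_x(w))\,\Psi(w,\varphi+\theta(x))^{-1}.
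\]

\begin{prop}\label{PropFrame}
We have $F^{-1}F_z=\lambda^{-1}A+A_0$ and $F^{-1}F_{\bar z}=\lambda\bar A+\bar A_0$. Here $A_0$ takes values in $\fk_\C$ and is independent of $\lambda$, and
\[
A=\sum_{l=0}^2e^{\beta_l(H(\varphi+\theta(x)))}E_l .
\]
\begin{proof}
We first show that $F^{-1}F_z$ extends holomorphically over $D_j$. We drop the index $j$ from $T_j$, $s_j$, $g_j$ and $p_j^\perp$, and write $\Phi=\Phi_{j,0}$ and $\psi=\varphi_j+\theta_j(x)$. Let $P^0$ be the value of $P_j$ at phase $0$, so that its value at phase $\psi$ is $T(-\psi)P^0T(\psi)$. The element $\exp(p^\perp)$ commutes with $T$ and $P^0$. By Propositions~\ref{PropIntegral}(3) and \ref{PropGluing}(1), on the annulus we have
\begin{align*}
F&=\exp(p^\perp)\,T(\theta_j(x)+sg)\,T(-\psi)(P^0)^{-1}T(\psi)\,\Phi^{-1}\\
&=T(-\varphi_j)(P^0)^{-1}\cdot\exp\Big(\frac g2\,s\,\Ad(P^0)\alpha_j^\vee\Big)\exp(p^\perp)\,T(\psi)\,\Phi^{-1}.
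\end{align*}
By \eqref{EqRotation}, $s\,\Ad(P^0)\alpha_j^\vee=(w-a_j)\alpha_j^\vee+r_jY_j$. So the factor to the right of the dot is holomorphic on $D_j$. The factor to its left does not depend on $x$. This proves the claim, and the relation $F(x,w+\tau)=\sigma F(x,w)$ extends it to all the discs.

On $U$ we have $F^{-1}F_z=\Ad(\Psi)\partial_zp_x-\Psi_z\Psi^{-1}$, and $\partial_zp_x-\lambda^{-1}E$ is holomorphic there. Thus $F^{-1}F_z$ is rational in $\lambda$, and its only pole is a simple one at $0$ with residue $\Ad(\exp iH)E=A$. Its constant term is fixed by $\sigma$. The formula for $F^{-1}F_{\bar z}$ follows from $\overline{F(x,\bar w)}=F(x,w)$.
\end{proof}
\end{prop}

\subsection{The surface}
At $w=0$ the frame takes values in $G$. We define
\begin{equation}\label{EqSurface}
f_\varphi(x)=F(x,0)v_0=\exp(y)\,\Psi(0,\varphi+\Theta(y))^{-1}v_0\in S^h,\qquad y=y(x).
\end{equation}

\begin{prop}\label{PropGeometry}
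Write $f=f_\varphi$ and $H=H(\varphi+\theta(x))$.
\begin{enumerate}
\item $f$ is a superconformal minimal immersion. Its metric is a fixed constant times $e^{2\beta_1(H)}|dz|^2$.
\item If $G=G_2$, then $f$ is almost complex.
\item Let $E_*\in\{E_1,E_2\}$ map $V_d$ onto $V_{d-1}$, and let $\beta_*$ be the corresponding simple root. If $f$ is not linearly full, then $(\beta_*-\beta_0)(H)$ is constant in $x$.
\end{enumerate}
\begin{proof}
We use Lemma~\ref{LemWeights} throughout. We have $f_z=FAv_0$, and $Av_0=e^{\beta_1(H)}E_1v_0$ spans the isotropic line $V_{-1}$. This gives conformality, the metric and (2).

The coefficient of $\lambda^{-1}$ in the Maurer--Cartan equation is $A_{\bar z}+[\bar A_0,A]=0$. Hence $f_{z\bar z}=F\bar AAv_0\in FV_0=\C f$, and $f$ is minimal.

By induction, for $1\le k\le d$,
\[
F^{-1}\partial_z^kf\in A^kv_0+V_{-1}+\dots+V_{1-k}.
\]
For $k<d$ the vector $A^kv_0$ spans $V_{-k}$, while $A^dv_0$ lies in $V_{-d}\oplus V_d$ and has both components non-zero. So $f$ is superconformal.

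For (3), let $c\in V$ be a unit vector orthogonal to the image of $f$. Write $F^{-1}c=\sum c_k$ with $c_k\in V_k$. Then $c_0=0$, $c_{-k}=\bar c_k$ and $(\partial_z+A_0+A)\sum c_k=0$. The components of this equation in $V_0,\dots,V_{d-2}$ give successively $c_1=\dots=c_{d-1}=0$. So $|c_d|=|c_{-d}|\ne0$. The component in $V_{d-1}$ reads
\[
e^{\beta_*(H)}E_*c_d+e^{\beta_0(H)}E_0c_{-d}=0.
\]
Taking norms gives the claim.
\end{proof}
\end{prop}

\section{The closing problem}\label{SecClosing}
From now on $m=6M$ with $M\ge51$. We divide $\{1,\dots,m\}$ into $M$ \textbf{blocks} of six consecutive indices.

\subsection{Choice of the positions}
Suppose for a moment that $G=G_2$. Let $\cN\cong\R^4$ be the normal space at $v_0$ of the flat torus in $S^6$, and let $\pr$ be the orthogonal projection onto it. Put
\[
\nu_j(\chi)=\frac14\sum_k\cot\Big(\frac{a_j+k\tau}2\Big)\,\pr\big((\sigma^kZ_j(\chi))v_0\big)\in\cN .
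\]
By Proposition~\ref{PropGluing}(4),
\begin{equation}\label{EqNormal}
\pr\big(\Psi(0,\varphi)^{-1}v_0\big)=\sum_jr_j\nu_j(\varphi_j)+O(r^2).
\end{equation}

\begin{lemma}\label{LemPositions}
There is an admissible $a^0$ as in Theorem~\ref{ThmFrequency} such that, for all $a$ in a compact neighbourhood of $a^0$:
\begin{enumerate}
\item the forms $u_j$ are pairwise linearly independent;
\item if $G=G_2$, then for each block $B$ some $3\times3$ minor of the $4\times6$ matrix $(\nu_j(\chi_j))_{j\in B}$ is not identically zero in $(\chi_j)_{j\in B}$.
\end{enumerate}
\begin{proof}
Both conditions are open in $a$, and (1) is dense. It remains to see that (2) is dense.

The $h$ functions $\cot((a_j+k\tau)/2)$ of $a_j$ are linearly independent. So as $a_j$ and $\chi$ vary, the vectors $\nu_j(\chi)$ span the image under $X\mapsto\pr(Xv_0)$ of the sum of all root planes of the same length as $\alpha_j$. The two parities of $j$ together give $\pr(\fa^\perp v_0)=\pr(\fg v_0)$. This is $\cN$, because $G_2$ is transitive on $S^6$. A block has three indices of each parity. Hence one of its $3\times3$ minors is a non-zero meromorphic function of $(a_j,\chi_j)_{j\in B}$.
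\end{proof}
\end{lemma}

We fix such an $a^0$, and only use positions in this neighbourhood.

\subsection{Choice of the frequencies}

\begin{prop}\label{PropClosing}
For every small $r>0$ there exist a prime $q$ and parameters $(a,t)$, with $r/2<r_j<2r$ for all $j$, such that:
\begin{enumerate}
\item $\Theta_j(q\Lambda)\subset2\pi\Z$ for all $j$;
\item for each $\ell\in\Lambda\setminus q\Lambda$ there are three blocks all of whose indices $j$ satisfy $\|\Theta_j(\ell)\|\ge r^{1/2}$.
\end{enumerate}
\begin{proof}
Below, $C$ denotes constants independent of $r$, $q$ and $\ell$.

\smallskip
\noindent\textit{\underline{\textbf{Step I}}} A product of sectors in the image of the frequency map.

Use polar coordinates $\Theta_j=(1+\varrho_j)\,\alpha_j\circ R(\omega_j)$. The map $(a,t)\mapsto(\omega,\varrho)$ is a local diffeomorphism which sends $(a,0)$ to $(a,0)$. Its inverse therefore satisfies $t=N(\omega)\varrho+O(|\varrho|^2)$, with $N(\omega)$ an invertible matrix. Let $\varrho^0=N(a^0)^{-1}(1,\dots,1)$. For a small fixed $\epsilon>0$ consider the annular sectors
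\[
\Sigma_j=\{|\omega_j-a_j^0|<\epsilon,\ |\varrho_j-r^2\varrho_j^0|<\epsilon r^2\}\subset\fa^* .
\]
For small $r$, every point of $\prod\Sigma_j$ is the frequency of some $(a,t)$ with $|t_j-r^2|<r^2/2$ for all $j$.

Choose a prime $q$ with $r^{-3}\le q\le2r^{-3}$, and let $L=\{\xi\in\fa^*:\xi(q\Lambda)\subset2\pi\Z\}$. The mesh of this lattice is $O(r^3)$, which is small compared with the width of the sectors. So $\#(\Sigma_j\cap L)\ge q^2r^2/C$. We choose the $\Theta_j\in\Sigma_j\cap L$ uniformly and independently at random. Then (1) holds.

\smallskip
\noindent\textit{\underline{\textbf{Step II}}} For $\ell\notin q\Lambda$, the probability $\mathsf p$ that $\|\Theta_j(\ell)\|<r^{1/2}$ is at most $Cr^{1/8}$.

Let $\xi$ be the difference of two independent copies of $\Theta_j$. Then $\mathsf p^2$ is at most the probability that $\|\xi(\ell)\|<2r^{1/2}$. The event $|\xi|<r^{1/4}$ has probability at most $Cr^{1/4}$.

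Now fix $v\in L$ with $r^{1/4}\le|v|\le\operatorname{diam}\Sigma_j$. As $\epsilon$ is small, $|v|$ is less than the radius of the sector. Two annuli of this radius and of width $O(r^2)$, whose centres differ by $v$, meet in a set of area $O(r^4/|v|)$. Applying this to annuli thickened by the mesh of $L$ gives
\[
\#\big(\Sigma_j\cap(\Sigma_j+v)\cap L\big)\le Cq^2r^4/|v| .
\]
So the event $\xi=v$ has probability at most $Cq^{-2}r^{-1/4}$.

Since $q$ is prime, $v\mapsto v(\ell)$ is a surjective homomorphism from $L/qL$ onto $\frac{2\pi}q\Z/2\pi\Z$. The lattice $qL$ does not depend on $q$. Hence at most $Cq^2r^{1/2}$ of the vectors $v$ above satisfy $\|v(\ell)\|<2r^{1/2}$. Altogether $\mathsf p^2\le Cr^{1/4}$.

\smallskip
\noindent\textit{\underline{\textbf{Conclusion}}} If (2) fails for $\ell$, then at least $M-2$ blocks contain an index $j$ with $\|\Theta_j(\ell)\|<r^{1/2}$. By independence this has probability at most $Cr^{(M-2)/8}$. The condition depends only on $\ell$ modulo $q\Lambda$, and there are at most $4r^{-6}$ classes. Since $(M-2)/8>6$, property (2) holds with positive probability when $r$ is small.
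\end{proof}
\end{prop}

We fix parameters as in Proposition~\ref{PropClosing}, with $r$ as small as the following arguments require, and put $\Gamma=y^{-1}(q\Lambda)$. By \eqref{EqSurface}, the map $f_\varphi$ is $\Gamma$-periodic for every $\varphi\in\T^m$.

\section{Embeddedness}\label{SecEmbedded}
In this section $G=G_2$. We begin with a standard semicontinuity statement.

\begin{lemma}\label{LemStability}
Let $g^{(k)}\to g$ be a locally uniformly convergent sequence of holomorphic maps from an open subset of $\C^m$ to $\C^3$. Let $\chi^{(k)}$ be a zero of $g^{(k)}$, converging to a point $\chi$ of the open set. If $g^{-1}(0)$ has codimension $3$ at $\chi$, then the zero set of $g^{(k)}$ has codimension $3$ at $\chi^{(k)}$ for large $k$.
\begin{proof}
Choose a $3$-dimensional subspace $L$ such that $\chi$ is an isolated zero of $g$ on $\chi+L$. For large $k$, the map $g^{(k)}$ has no zero on a sphere of small fixed radius about $\chi^{(k)}$ in $\chi^{(k)}+L$. Its zeros inside that sphere form a compact analytic set, which is finite. A germ of codimension at most $2$ would meet $\chi^{(k)}+L$ in positive dimension.
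\end{proof}
\end{lemma}

\begin{prop}\label{PropEmbedded}
For small $r$, the map $f_\varphi\colon\fa/\Gamma\to S^6$ is an embedding for all $\varphi$ in an open dense subset of $\T^m$.
\begin{proof}
Being an embedding is an open condition, and $f_\varphi$ is an immersion. So it suffices to prove injectivity for almost all $\varphi$.

\smallskip
\noindent\textit{\underline{\textbf{Step I}}} The equation of a double point.

By Lemma~\ref{LemFree}, the map $(\mu,\nu)\mapsto\exp(\mu)\mathrm{Exp}_{v_0}(\nu)$ gives real analytic coordinates near the flat torus. Here $\mu\in\fa/\Lambda$, the vector $\nu\in\cN$ is small, and $\mathrm{Exp}$ is the Riemannian exponential of $S^6$. Let $(\mu(\psi),\nu(\psi))\in\fa\times\cN$ be the coordinates of $\Psi(0,\psi)^{-1}v_0$. They extend holomorphically to the strip of Proposition~\ref{PropGluing} and are $O(r)$ there.

Hence $\Xi(\psi)=\psi+\Theta(\mu(\psi))$ is a diffeomorphism of $\T^m$ which is $O(r)$-close to the identity. By \eqref{EqNormal}, the map $\tilde\nu=\nu\circ\Xi^{-1}$ satisfies
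\begin{equation}\label{EqNormalTilde}
\tilde\nu(\chi)=\sum_jr_j\nu_j(\chi_j)+O(r^2)\qquad\text{for }\max_j|\mathrm{Im}\,\chi_j|<1 .
\end{equation}

Suppose that $f_\varphi$ takes the same value at the points with coordinates $y$ and $y'$. Put $\psi=\varphi+\Theta(y)$ and $\psi'=\varphi+\Theta(y')$. By \eqref{EqSurface} there is $\ell\in\Lambda$ with
\[
y'+\mu(\psi')=y+\mu(\psi)+\ell,\qquad\nu(\psi')=\nu(\psi).
\]
Applying $\Theta$ to the first equation gives $\Xi(\psi')=\Xi(\psi)+\Theta(\ell)$.

If $\ell\in q\Lambda$, then $\psi'=\psi$ and so $y'=y+\ell$. The two points then coincide on the torus.

If $\ell\notin q\Lambda$, let $\delta\in[-\pi,\pi)^m$ represent $\Theta(\ell)$, and put
\[
Q_\ell(\chi)=\tilde\nu(\chi+\delta/2)-\tilde\nu(\chi-\delta/2).
\]
Then $\Xi(\psi)+\delta/2$ is a zero of $Q_\ell$, and $\Xi(\psi)\in\varphi+\Theta(\fa)$. Hence
\begin{equation}\label{EqBad}
\varphi\in Q_\ell^{-1}(0)-\delta/2+\Theta(\fa).
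\end{equation}

\smallskip
\noindent\textit{\underline{\textbf{Step II}}} For small $r$ and all $\ell\notin q\Lambda$, the zero set of $Q_\ell$ in $\T^m$ has dimension at most $m-3$.

Each $\nu_j$ is a linear combination of $\cos\chi$ and $\sin\chi$. So \eqref{EqNormalTilde} and Cauchy's estimates give, on a smaller strip,
\[
\frac{\partial Q_\ell}{\partial\chi_j}=-2r_j\sin(\delta_j/2)\,\nu_j(\chi_j)+O(r^2).
\]
Take the three blocks of Proposition~\ref{PropClosing}(2). For $j$ in these blocks, divide the $j$-th column of $dQ_\ell$ by $-2r_j\sin(\delta_j/2)$. The result is $\nu_j(\chi_j)+O(r^{1/2})$.

We claim that the complex analytic set $\{\operatorname{rank}dQ_\ell\le2\}$ has codimension at least $3$ at each of its real points. Otherwise there is a sequence of counterexamples with $r\to0$. After passing to a subsequence, the three blocks are fixed, and both the positions $a$ and the offending real points converge. In each block take the minor given by Lemma~\ref{LemPositions}(2) at the limit position. These three minors are non-zero functions of disjoint sets of variables, so their common zero set has codimension $3$. They are the limits of the corresponding minors of the normalized matrices $dQ_\ell$, which vanish wherever the rank is at most $2$. This contradicts Lemma~\ref{LemStability}.

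So the real points where $dQ_\ell$ has rank at most $2$ form a real analytic set of dimension at most $m-3$. Near any other point, $Q_\ell^{-1}(0)$ lies in a submanifold of codimension $3$. This proves Step II.

\smallskip
\noindent\textit{\underline{\textbf{Conclusion}}} Since $\dim\fa=2$, the set in \eqref{EqBad} has measure zero. It depends only on $\ell$ modulo $q\Lambda$. Outside these finitely many null sets, $f_\varphi$ is injective.
\end{proof}
\end{prop}

\section{Proof of the main theorems}\label{SecProof}

\begin{proof}[Proof of Theorems~\ref{ThmSix} and \ref{ThmFour}]
Take $M\ge51$ with $3M\ge n+2$, and choose the parameters as in \S\ref{SecClosing}. By Proposition~\ref{PropGeometry}, the maps $f_\varphi\colon\fa/\Gamma\to S^h$ are superconformal minimal immersions, and they are almost complex if $G=G_2$. They depend real analytically on $\varphi\in\T^m$.

\smallskip
\noindent\textit{\underline{\textbf{Step I}}} Fourier coefficients.

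For $\beta\in\fk^*$ and $\xi\in\fa^*$, let $\hat\beta(\xi,\varphi)$ be the mean value over $x\in\fa$ of $\beta(H(\varphi+\theta(x)))e^{-i\xi(x)}$. The forms $\theta_j=u_j+O(r^2)$ are pairwise linearly independent by Lemma~\ref{LemPositions}(1). So \eqref{EqToda} gives
\begin{equation}\label{EqFourier}
\hat\beta(\theta_j,\varphi)=r_j\beta(H_j)e^{i\varphi_j}+O(r^2),\qquad
\hat\beta(\xi,\varphi)=O(r^2)\ \text{ if }\xi\notin\{\pm\theta_1,\dots,\pm\theta_m\}.
\end{equation}
The error terms are uniform in $\xi$, in the $C^1$ norm with respect to $\varphi$.

\smallskip
\noindent\textit{\underline{\textbf{Step II}}} Every $f_\varphi$ is linearly full.

By \eqref{EqBasis}, the non-zero form $\beta=\beta_*-\beta_0$ satisfies $\beta(H_j)\ne0$ for $j=1$ or $j=2$. Then $\hat\beta(\theta_j,\varphi)\ne0$ by \eqref{EqFourier}, so $\beta(H(\varphi+\theta(x)))$ is not constant. Now apply Proposition~\ref{PropGeometry}(3).

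\smallskip
\noindent\textit{\underline{\textbf{Step III}}} An invariant of the induced metric.

Let $I=\{j:\beta_1(H_j)\ne0\}$. By \eqref{EqBasis} it contains all odd indices or all even indices, so $|I|\ge3M$. The image of $\fa$ under $(\theta_j)_{j\in I}$ is a $2$-dimensional subtorus of $\T^I$, closed because $\theta(\Gamma)\subset(2\pi\Z)^m$. Let $\mathcal Q$ be the quotient torus. It has dimension $|I|-2\ge n$. By \eqref{EqFourier}, the real analytic map
\[
c\colon\T^m\to\mathcal Q,\qquad\varphi\mapsto\big(\arg\hat\beta_1(\theta_j,\varphi)\big)_{j\in I}
\]
is well defined and is a submersion.

Let $\mathcal S$ be the group of linear automorphisms $S$ of $\fa$ for which $\xi\mapsto\xi\circ S$ permutes $\{\pm\theta_j:j\in I\}$. It is finite because this set spans $\fa^*$. It acts on $\T^I$ by signed permutations which preserve the image of $\fa$, and hence it acts on $\mathcal Q$ by automorphisms.

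An isometry from the metric of $f_{\varphi'}$ to that of $f_\varphi$ lifts to a conformal or anticonformal automorphism of the plane, that is, to a similarity $x\mapsto Sx+x_0$. By Proposition~\ref{PropGeometry}(1),
\[
\hat\beta_1(\xi\circ S,\varphi')=e^{i\xi(x_0)}\hat\beta_1(\xi,\varphi)\qquad\text{for all }\xi\ne0 .
\]
By \eqref{EqFourier}, the coefficients at $\pm\theta_j$ with $j\in I$ have size comparable to $r$, and all others are $O(r^2)$. Therefore $S\in\mathcal S$, and $c(\varphi)$ and $c(\varphi')$ lie in the same $\mathcal S$-orbit.

If $\varphi'=\varphi$ and $S=1$, the same identity gives $\theta_j(x_0)\in2\pi\Z$ for all $j\in I$. This leaves finitely many $x_0$ modulo $\Gamma$. So each induced metric has a finite isometry group.

\smallskip
\noindent\textit{\underline{\textbf{Conclusion}}} Remove from $\mathcal Q$ the fixed points of those elements of $\mathcal S$ which act non-trivially. The remaining set $\mathcal Q'$ is open and dense, and each of its points has a neighbourhood which meets every orbit at most once.

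Choose $\varphi\in c^{-1}(\mathcal Q')$. If $G=G_2$, choose it also in the open dense set of Proposition~\ref{PropEmbedded}. Take a real analytic local section of $c$ through $\varphi$, and restrict it to a small $n$-dimensional ball through $c(\varphi)$. The corresponding maps $f_\varphi$ form the required family.
\end{proof}

\begin{rmk}
The construction is local: all our tori lie within distance $O(r)$ of the flat torus. We make no claim about spectral data with large gaps. Embeddedness uses that the flat torus has codimension at least $3$, which is why Theorem~\ref{ThmFour} gives only immersions.
\end{rmk}

\end{document}
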